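# CONSISTENT COVARIATE SELECTION AND POSTERIOR NORMALITY IN ADAPTIVE GAUSSIAN PROCESS REGRESSION

Claude

*Autonomous unpublished manuscript*

This paper studies the squared exponential Gaussian process prior with a random bandwidth and a random set of covariates. The regression function depends on $d$ of the covariates and has unknown Hölder smoothness, on which we place no upper bound. We show that the posterior selects these covariates consistently if the others are independent of them. For dependent designs, after a slight truncation of the bandwidth, selection is consistent if the design has smoothness $s\ge d/2$, and it can fail for every $s<d/2$. The same exponent governs the Bernstein–von Mises theorem for linear functionals. We also prove that theorem for the partially linear model.

**1. Introduction.** Van der Vaart and van Zanten (2009) showed that a Gaussian process prior with a random bandwidth adapts to the unknown smoothness of a regression function. Versions that also choose the covariates at random are used for variable selection [Savitsky, Vannucci and Sha (2011)] and adapt to the number of relevant covariates [Yang and Tokdar (2015)]. We observe $n$ i.i.d. pairs satisfying

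$$Y_i=f(X_i)+W_i,\tag{1.1}$$

where $X_i\in[0,1]^p$ and $W_i$ is standard normal and independent of $X_i$. The function $f$ has smoothness $\alpha$ and depends only on the coordinates in a set $I_0$ of size $d$. Neither $\alpha$ nor $I_0$ is known.

Contraction rates leave open whether the posterior has the following two properties:

O1. The posterior probability of $I_0$ tends to one.

O2. The posterior of a smooth linear functional of $f$ is asymptotically normal, with efficient center and variance.

The closest result on O1 is due to Jiang and Tokdar (2021), who raised the question for these priors. They prove O1 for a Gaussian design when the smoothness of $f$ is bounded from above as well as from below, so that a superfluous covariate slows the contraction rate polynomially. To our knowledge, the question has remained open for general $f$ and for dependent covariates.

For O2, Rivoirard and Rousseau (2012) and Castillo and Rousseau (2015) showed that a prior with a random resolution can produce a bias larger than $n^{-1/2}$. Bickel and Kleijn (2012) treat the partially linear model with a prior of fixed regularity. Yang, Cheng and Dunson (2015) allow a random bandwidth, but either tie the smoothness of the least favorable direction to that of $f$ or build an estimate of it into the prior. Ray (2017) obtains an adaptive theorem for functionals of smoothness above $1/2$. He works in white noise with a spike and slab prior, for which the posterior factorizes over the coordinates.

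We start from an idea of Bunea (2004), developed for penalized least squares in the partially linear model. The approximation bias acts as a confounder, because an irrelevant covariate can explain part of it. The penalty must therefore dominate this bias, and she achieves that by multiplying the dimensions of the components instead of adding them. For unknown $\alpha$ she fixes the resolution at the level required by the roughest $f$.

The marginal likelihood of a Gaussian process carries such a product penalty. Up to logarithms, it charges $\omega^{|I|}$ for using the covariates $I$ at frequency $\omega$. The resolution is now chosen by the data, however, and the squared bias can be far larger than this penalty. Our main step, Proposition 3.1, shows that the penalty still dominates *the part of the bias that a smooth confounder can explain*. If the residual were strongly correlated with a function of some higher frequency, the posterior would have moved to that frequency.

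We distinguish three cases.

- Case 1: the irrelevant covariates are independent of the relevant ones.
- Case 2: their conditional density has smoothness $s\ge d/2$ in the relevant ones.
- Case 3: this smoothness is $s<d/2$.

Section 2 writes the marginal likelihood as a penalized criterion and gives an oracle inequality. Section 3 proves O1 in Cases 1 and 2. Section 4 proves O2 and shows that the exponent $d/2$ cannot be lowered for either property. Section 5 summarizes the results and their limits. The auxiliary results and the counterexample are proved in the Appendix.

**2. The marginal likelihood as a penalized criterion.**

2.1. *Preliminaries.* Put $L=\log n$, and fix an integer $D$ and a number $\kappa>2$. The prior is constructed in three steps.

1. A set $I\subseteq\{1,\dots,p\}$ with $1\le|I|\le D$ is drawn with probability $\pi(I)\propto p^{-\kappa|I|}$. We always write $k=|I|$.
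2. An inverse bandwidth $A$ is drawn from the law $G_k$, under which $A^k$ has a fixed Gamma distribution, conditioned on $A\ge a_n$.
3. Given $I$ and $A=a$, the regression function $g$ is a centered Gaussian process with covariance $\exp\{-a^2\sum_{j\in I}(x_j-x_j')^2\}$.

The *standard prior* has $a_n=0$. The *truncated prior* has $a_n=\exp\{(\log L)^2\}=n^{o(1)}$, which leaves the optimal bandwidth for every $\alpha$ available. We denote the posterior by $\Pi_n$.

The space $C^s$ on a cube consists of the restrictions of compactly supported Hölder functions of order $s$.

ASSUMPTION 2.1. For $|I|\le2D$, the density of $X_I$ lies between $1/B$ and $B$. The law of $X_{I_0}$ does not depend on $n$, and $\log p\le n^{o(1)}$.

ASSUMPTION 2.2. We have $1\le d\le D$. The function $f$ is a fixed element of $C^\alpha([0,1]^d)$, for some $\alpha>0$, and it depends on each of its arguments.

These two assumptions are in force throughout. The next two are used only where stated.

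ASSUMPTION 2.3. There is $s\ge d/2$ with the following property. For all $I\supsetneq I_0$ with $|I|\le D$, the conditional density $\varrho(z|x)$ of $X_{I\setminus I_0}$ given $X_{I_0}=x$ has $C^s$ norm in $x$ bounded uniformly in $z$, $I$ and $n$.

ASSUMPTION 2.4. Either the prior is truncated, or for every $\zeta>0$ the $L_2$ distance from $f$ to the polynomials of degree $N$ exceeds $\exp(-N^\zeta)$ for all large $N$.

We write $\|\cdot\|$ for the $L_2$ norm under the law of $X$. A function is identified with its vector of values at $X_1,\dots,X_n$, and $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and inner product on $\mathbb R^n$. Constants $c,C$ and terms $o(1)$ are uniform in $I$ and $a$. Inequalities are asserted for large $n$.

The reproducing kernel Hilbert space $\mathbb H_{I,a}$ has norm

$$\|g\|_a^2=c_ka^k\int_{\mathbb R^k}|\hat g(\lambda)|^2\exp\{\lambda'\lambda/(4a^2)\}\,d\lambda;\tag{2.1}$$

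see van der Vaart and van Zanten (2009). Let $\mathbf K_{I,a}$ be the Gram matrix. Up to the constant $n\log2\pi$, minus twice the log marginal likelihood of $(I,a)$ is

$$\Gamma(I,a)=\min_{g\in\mathbb H_{I,a}}\{|Y-g|^2+\|g\|_a^2\}+\operatorname{pen}(I,a),\qquad \operatorname{pen}(I,a)=\log\det(\mathbf{Id}+\mathbf K_{I,a}).\tag{2.2}$$

The minimizer $h=h_{I,a}$ is the posterior mean given $(I,a)$, and $\|h\|_a\le|Y|$. Define

$$M(I)=-2\log\int e^{-\Gamma(I,a)/2}\,G_k(da).$$

Then $\Pi_n(I)\propto\pi(I)e^{-M(I)/2}$.

2.2. *The sieves.* Let $\Omega=\{2^jL:j\ge0\}$ and $r=\lceil12DL\rceil$. For $\omega\in\Omega$, put $m=\omega/L$ and divide $[0,1]^I$ into $m^k$ equal cells. Let $V_{I,\omega}$ be the space of functions that are, on each cell, polynomials of degree less than $r$ in each variable. Expansion in Legendre polynomials gives

$$\dim V_{I,\omega}\le C\omega^k,\qquad \|v\|_\infty^2\le C\omega^kL^k\|v\|^2\quad(v\in V_{I,\omega}).\tag{2.3}$$

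Let $\mathcal B_k(\omega)$ be the set of real functions on $\mathbb R^k$ that are bounded by $n^4$ and have spectrum in $[-\omega,\omega]^k$. Let $\omega(a)$ be the smallest element of $\Omega$ that is at least $7a\sqrt L$. We use three approximation facts.

(i) On the threefold enlargement of each cell, $g\in\mathcal B_k(\omega)$ is within $n^{-4}$ of a polynomial of degree less than $r$. Indeed, Bernstein's inequality $\|\partial^jg\|_\infty\le\omega^{|j|}\|g\|_\infty$ bounds the Taylor remainder by $n^4(1.5kL)^r/r!$.

(ii) If $\|g\|_a\le n$, then $g$ is uniformly within $n^{-4}$ of an element of $\mathcal B_k(\omega(a))$ that is bounded by $n$. To see this, truncate $\hat g$ and apply the Cauchy–Schwarz inequality in (2.1). The spectral measure $N(0,2a^2\mathbf{Id})$ has mass at most $n^{-10}$ outside $[-\omega(a),\omega(a)]^k$.

(iii) For $g\in C^s$ and $\omega\ge1$, let $g_\omega$ be the convolution of $g$ with a dilate of a fixed Schwartz kernel whose Fourier transform equals one near zero and is supported in $[-1,1]^d$. Then $g_\omega$ has spectrum in $[-\omega,\omega]^d$, is bounded in $L_\infty(\mathbb R^d)$ and $L_2(\mathbb R^d)$, and satisfies $\|g-g_\omega\|_\infty\le C\omega^{-s}$.

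We call an error *negligible* if it is $O(n^{-4})$ uniformly on the cube. Such an error changes an inner product with a vector of length $O(n^2)$ by $o(1)$. By (i) and (ii), we may treat $h_{I,a}$ as an element of $\mathcal B_k(\omega(a))$ or of $V_{I,\omega(a)}$ up to a negligible error.

Fix $\tau\in(d/(2\alpha+d),1)$. Put $\eta=(1-\tau)/4$ and $t_I=|I\setminus I_0|\log p$. For $I\supsetneq I_0$, define

$$V^\circ_{I,\omega}=\{v-E(v|X_{I_0}):v\in V_{I,\omega}\}.$$

LEMMA 2.1. *With probability tending to one, $|Y|\le C\sqrt n$ and the following hold for all $I$ and all $\omega\in\Omega$ with $\omega\le2\omega(n^{\tau/k})$.*

(a) *On $V_{I,\omega}$ and on $V^\circ_{I,\omega}$, we have $|v|^2=(1+o(1))n\|v\|^2$. On $V_{I,\omega}$, we also have $\|f-v\|^2\le2|f-v|^2/n+n^{-2\eta}$.*

(b) *On $V_{I,\omega}+\mathbb Rf$ and on $V^\circ_{I,\omega}$, we have $|\langle W,v\rangle|\le(C\omega^{k/2}+\sqrt{2t_I})|v|$.*

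(c) *For $g\in V_{I_0,\omega}$ and $y\in V^\circ_{I,\omega}$, we have $|\langle f-g,y\rangle|\le n^{o(1)}\omega^{k/2}\|f-g\|\,|y|$.*

We work on this event from now on. The next lemma exhibits the product form of the penalty.

LEMMA 2.2. *For all $a$, $\operatorname{pen}(I,a)\le C\omega(a)^kL$. If $L^{-2D-2}\le a\le n^{\tau/k}$, then $\operatorname{pen}(I,a)\ge\omega(a)^k\sqrt L$.*

2.3. *An oracle inequality.* Put $\ell=L^{3D+2}$.

THEOREM 2.1. *If $\omega\in\Omega$, $\omega\ge a_n$, $g\in\mathcal B_k(\omega)$ and $\|g\|\le L$, then*

$$M(I)\le|Y-g|^2+\ell\omega^k.$$

The bound holds simultaneously for all such $g$, so $g$ may depend on the data.

Call a pair $(I,a)$ *competitive* if $a_n\le a\le n^{\tau/k}$ and $\Gamma(I,a)\le|W|^2+n^\tau$.

COROLLARY 2.1. *With probability tending to one:*

1. *$M(I_0)\le|W|^2+n^{d/(2\alpha+d)+o(1)}$, and for all $I$ and $a\le n^{\tau/k}$,*
$$\tfrac12|f-h|^2+\|h\|_a^2\le\Gamma(I,a)-|W|^2+n^{\tau+o(1)}.$$
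2. *The competitive pairs have posterior probability $1-o(1)$, also conditionally on $I=I_0$.*
3. *Every competitive pair satisfies $\|f-h\|\le2n^{-\eta}$ and $I\supseteq I_0$.*
4. *Under Assumption 2.4, for any fixed $C'$, every competitive pair satisfies $a\ge L^{C'}$.*

These results are proved in Appendices A.1 and A.2.

**3. The penalty and the consistency of the selected index.** Corollary 2.1 rules out underfitting. To rule out overfitting, we must bound what an extra covariate can gain from the bias.

3.1. *The part of the bias that must be dominated.*

PROPOSITION 3.1. *Let $d/2\le s\le d$ and $U\ge1$. Let $\omega\in\Omega$ with $\omega\ge a_n$, and put $\omega_j=2^j\omega$. Let $g\in\mathcal B_d(2\omega)$ and $v_j\in\mathcal B_d(2\omega_j)$, $j\ge0$, be bounded by $n^2$. Suppose that $\|g\|\le C$, that $|Y-g|\le C\sqrt n$, and that a function $v$ satisfies*

$$|v-v_j|+\sqrt n\|v-v_j\|\le U\omega_j^{-s},\qquad j\ge0.$$

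*Then, with $\Delta=|Y-g|^2-M(I_0)$,*

$$|\langle Y-g,v-v_0\rangle|\le CU\omega^{-s}(\Delta_++L^2\ell\omega^d)^{1/2}.\tag{3.1}$$

PROOF. Put

$$w_j=\frac{v_{j+1}-v_j}{2U\omega_j^{-s}},\qquad c_j=\langle Y-g,w_j\rangle.$$

Then $|w_j|\le1$, $\|w_j\|\le n^{-1/2}$ and $|c_j|\le C\sqrt n$. The left side of (3.1) is at most $2U\sum_j\omega_j^{-s}|c_j|$.

Suppose that $\omega_j^d<n$. The function $g+c_jw_j$ is bounded by $Cn^{7/2}$, so it lies in $\mathcal B_d(4\omega_j)$, and its $L_2$ norm is at most $C$. Theorem 2.1 gives

$$M(I_0)\le|Y-g-c_jw_j|^2+C\ell\omega_j^d\le|Y-g|^2-c_j^2+C\ell\omega_j^d.$$

Thus $c_j^2\le\Delta_++C\ell\omega_j^d$. There are $O(L)$ such indices and $s\ge d/2$, so they contribute at most

$$C\omega^{-s}\Delta_+^{1/2}+CL\ell^{1/2}\omega^{d/2-s}$$

to the sum. If $j_0$ is the first remaining index, the remaining terms contribute at most $C\sqrt n\,\omega_{j_0}^{-s}\le C\omega_{j_0}^{d/2-s}\le C\omega^{d/2-s}$. □

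3.2. *The consistency of the selected index.*

THEOREM 3.1. *We have $\Pi_n(I=I_0)\to1$ in probability in each of the following situations.*

(a) *The covariates outside $I_0$ are jointly independent of $X_{I_0}$, and either prior is used.*

(b) *Assumptions 2.3 and 2.4 hold.*

PROOF. By Corollary 2.1, it suffices to consider competitive pairs with $I\supsetneq I_0$. We show that each of them satisfies

$$\Gamma(I,a)\ge M(I_0)-2(\kappa-1)t_I+L\tag{3.2}$$

or, for the standard prior, possibly instead

$$\Gamma(I,a)\ge\Gamma(I_0,a)-2(\kappa-1)t_I+L.\tag{3.3}$$

For the standard prior, $dG_k/dG_d$ is bounded when $k>d$. These inequalities therefore bound the posterior mass of the competitive pairs with a given $I$ by

$$Cn^{-1/2}p^{(\kappa-1)(k-d)}\pi(I)/\pi(I_0)=Cn^{-1/2}p^{-(k-d)}.$$

There are at most $p^{k-d}$ such sets of size $k$, and the theorem follows.

1. *A lower bound for the residual sum of squares.* Assumption 2.3 holds in both situations, and we may take $s\le d$. Put $\omega=\omega(a)$ and replace $h$ by its approximation from (ii). Write $x$ for the coordinates in $I_0$ and $z$ for those in $I\setminus I_0$. Define

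$$\bar h(x)=\int h(x,z)\,dz,\qquad u=h-\bar h,$$

$$v(x)=\int u(x,z)\varrho(z|x)\,dz,\qquad v_j(x)=\int u(x,z)\varrho_{\omega_j}(z|x)\,dz,$$

where $\varrho$ is smoothed in $x$ as in (iii). Then $v_j\in\mathcal B_d(2\omega_j)$, and $v_j$ is bounded by $Cn$. With $g=\bar h+v_0$ and $y=u-v=h-E(h|X_{I_0})$, we have

$$h=g+y+(v-v_0).\tag{3.4}$$

The lower bound on the design density gives $\iint u^2\,dx\,dz\le B\|y\|^2$. Also,

$$(v-v_j)^2(x)\le C\omega_j^{-2s}\int u^2(x,z)\,dz.$$

Apply Lemma 2.1(a) to $y$ and to each section $u(\cdot,z)\in\mathcal B_d(\omega)$. With $U=1+|y|$, this yields

$$|v-v_j|+\sqrt n\|v-v_j\|\le CU\omega_j^{-s}.\tag{3.5}$$

Both $\|y\|$ and $\|f-E(h|X_{I_0})\|$ are at most $\|f-h\|\le2n^{-\eta}$. Hence $\|f-g\|\le Cn^{-\eta}$. By Lemma 2.1(a), $|Y-g|\le C\sqrt n$. Parts (b) and (c) of that lemma, at frequency $2\omega$, give

$$|\langle Y-g,y\rangle|\le U(C\omega^{k/2}+\sqrt{2t_I}).\tag{3.6}$$

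Since $\omega\ge L$, (3.5) implies that $|y+v-v_0|^2\ge(1-\zeta)U^2-C$ for any fixed $\zeta>0$. We expand $|Y-h|^2$ using (3.4), and apply (3.6) and Proposition 3.1. This gives

$$|Y-h|^2\ge M(I_0)+\Delta+(1-\zeta)U^2-2US-C,$$

where $\Delta=|Y-g|^2-M(I_0)$ and

$$S=\sqrt{2t_I}+C\omega^{k/2}+C\omega^{-s}(\Delta_++L^2\ell\omega^d)^{1/2}.$$

The quadratic in $U$ is at least $-S^2/(1-\zeta)$. Because $\kappa-1>1$, we can choose $\zeta$ so that

$$S^2/(1-\zeta)\le2(\kappa-1)t_I+C\omega^k+C\omega^{-2s}(\Delta_++L^2\ell\omega^d).$$

Here $C\omega^{-2s}\le1$, and $\Delta-\Delta_+\ge-C\ell\omega^d$ by Theorem 2.1. We conclude that

$$|Y-h|^2\ge M(I_0)-2(\kappa-1)t_I-C\omega^k-CL^2\ell\omega^d.\tag{3.7}$$

The bias no longer appears in this bound.

2. *Situation* (b). By Corollary 2.1, $\omega\ge a\ge L^2\ell$. Since $k\ge d+1$, it follows that $L^2\ell\omega^d\le\omega^k$. Lemma 2.2 gives $\operatorname{pen}(I,a)\ge\omega^k\sqrt L$, so (3.7) implies (3.2).

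3. *Situation* (a). The truncated prior is covered by (b), so consider the standard prior.

Suppose first that $a<L^{-2D-2}$, so that $\omega=L$. The oscillation of $h$ on the cube is at most $\sqrt{2k}\,a\|h\|_a$. Since $f$ is not constant and $\|f-h\|\to0$, we obtain $\|h\|_a^2\ge cL^{4D+4}$. The last two terms of (3.7) are $O(L^{4D+3})$, and (3.2) follows.

Suppose next that $a\ge L^{-2D-2}$. Take the original minimizer $h$, and now put $g=\int h(\cdot,z)\varrho(z)\,dz$ and $y=h-g$. Taking sections and averaging do not increase the Hilbert space norm, so $g\in\mathbb H_{I_0,a}$ and $\|g\|_a\le\|h\|_a$. By independence, $g=E(h|X_{I_0})$, and (3.6) holds again. Therefore

$$|Y-h|^2+\|h\|_a^2\ge|Y-g|^2+\|g\|_a^2-2(\kappa-1)t_I-C\omega^k.$$

By Lemma 2.2 and $\omega\ge L$,

$$\operatorname{pen}(I,a)-\operatorname{pen}(I_0,a)\ge\omega^k\sqrt L-C\omega^dL\ge\omega^k(\sqrt L-C).$$

The last two displays give (3.3). □

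REMARK 3.1. If $p$ is fixed, the same proof applies to any fixed positive weights $\pi(I)$.

**4. Asymptotic normality.** In Sections 4.1 and 4.2 we assume that $\alpha>d/2$ and choose $\tau<1/2$. We write

$$h=h_{I_0,a},\qquad \Delta_a=(\Gamma(I_0,a)-M(I_0))_+,\qquad V^*=V_{I_0,\omega(n^{\tau/d})}.$$

By Corollary 2.1, for $a\le n^{\tau/d}$,

$$|f-h|^2+\|h\|_a^2\le2\Delta_a+n^{\tau+o(1)}.\tag{4.1}$$

PROPOSITION 4.1. *Let $\theta\in C^\gamma([0,1]^d)$ with $\gamma>d/2$. There is $C'$ such that, for $\max(a_n,L^{C'})\le a\le n^{\tau/d}$,*

$$|\langle\theta,Y-h\rangle|\le\sqrt n\,L^{-1}(1+\Delta_a^{1/2}).$$

PROOF. We may take $\gamma\le d$. By (2.1), the function $\theta_a$ of (iii) satisfies $\|\theta_a\|_a^2\le Ca^d$. The normal equations of (2.2) and the bound (4.1) give

$$|\langle\theta_a,Y-h\rangle|\le\|\theta_a\|_a\|h\|_a\le Cn^{\tau/2}(\Delta_a+n^{\tau+o(1)})^{1/2}.$$

Next apply Proposition 3.1 with $s=\gamma$, $\omega=\omega(a)$, $v=\theta$, $v_j=\theta_{2^ja}$ and $U=C\sqrt n(\omega/a)^\gamma$. For $g$ take the approximation of $h$ from (ii). Then $\Delta\le\Delta_a+1$, and

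$$|\langle\theta-\theta_a,Y-h\rangle|\le C\sqrt n\,a^{-\gamma}(\Delta_a+L^2\ell\omega^d)^{1/2}.$$

Since $\omega\le14a\sqrt L$, $\gamma>d/2$ and $\tau<1/2$, the claim follows for $C'$ large enough. □

4.1. *Linear functionals after selection.* Let $\Psi(g)=\int g\,d\nu$, where the signed measure $\nu$ has a bounded density $\vartheta$ with respect to the law of $X$. An example is the mean of $g$ over a target population. Put $\theta=E(\vartheta(X)|X_{I_0})$, and suppose that $\theta$ is nonzero and does not depend on $n$.

THEOREM 4.1. *Let $\alpha>d/2$ and $\theta\in C^\gamma$ with $\gamma>d/2$. Under Assumptions 2.3 and 2.4, the total variation distance between the posterior law of $\sqrt n(\Psi(g)-\Psi(f))$ and*

$$N\Big(n^{-1/2}\sum_{i=1}^n\theta(X_i)W_i,\ \|\theta\|^2\Big)$$

*tends to zero in probability. Conditionally on $I=I_0$, Assumption 2.3 is not needed.*

PROOF. As in Bunea (2004), selection consistency reduces the problem to the model $I_0$. In that model, the set $\{a:\Delta_a>L\}$ has posterior mass at most $e^{-L/2}$. By Corollary 2.1, we may therefore restrict attention to those $a$ in the range of Proposition 4.1 for which $\Delta_a\le L$.

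Given $a$, the posterior of $\Psi(g)$ is normal with mean $\Psi(h)$ and variance

$$\sigma_a^2=\sup_{g\in\mathbb H_{I_0,a}}\frac{\Psi(g)^2}{|g|^2+\|g\|_a^2}.$$

It suffices to determine these two quantities uniformly in $a$.

Normalize $\|g\|_a=1$. By Lemma 2.1(a), the denominator is at least $(1-o(1))n\|g\|^2$. Hence

$$n\sigma_a^2\le(1+o(1))\|\theta\|^2.\tag{4.2}$$

The choice $g=\theta_a$ and the law of large numbers give the matching lower bound, because $a\to\infty$ and $a^d=o(n)$.

For the mean, Proposition 4.1 gives

$$\langle\theta,h-f\rangle=\langle\theta,W\rangle+o(\sqrt n).$$

Put $\mathbb G(v)=\langle\theta,v\rangle-n\Psi(v)$. It remains to show that $\mathbb G(h-f)=o_P(\sqrt n)$.

By (i), (iii) and $\tau>d/(2\alpha+d)$, there is a nonrandom $f^*\in V^*$ with $\|f-f^*\|_\infty^2\le n^{\tau-1}$. A variance calculation gives $\mathbb G(f^*-f)=o_P(\sqrt n)$. By (4.1) and Lemma 2.1(a), $\|h-f^*\|^2\le n^{\tau-1+o(1)}$. Expansion in an orthonormal basis shows that

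$$E\sup_{v\in V^*,\ \|v\|\le1}\mathbb G(v)^2\le Cn\dim V^*\le n^{1+\tau+o(1)}.$$

Thus $|\mathbb G(h-f^*)|\le n^{\tau+o(1)}=o(\sqrt n)$ with probability tending to one. □

The variance $\|\theta\|^2$ is the information bound when $I_0$ is known. It is smaller than $\|\vartheta\|^2$, the bound for the full model, unless $\vartheta$ depends only on the relevant covariates.

4.2. *The partially linear model.* Suppose now that $I_0$ is known and that

$$Y_i=\beta_0Z_i+f(X_i)+W_i,$$

where $X_i\in[0,1]^d$, the covariate $Z_i$ is bounded, and $W_i$ is independent of $(X_i,Z_i)$. Put $\theta(x)=E(Z|X=x)$, $\varepsilon_i=Z_i-\theta(X_i)$ and $J=E\varepsilon_1^2$. We give $\beta$ a standard normal prior, independent of the prior on $f$.

THEOREM 4.2. *Let $\alpha>d/2$, $\theta\in C^\gamma$ with $\gamma>d/2$, and $J>0$. For the truncated prior, the total variation distance between the posterior law of $\sqrt n(\beta-\beta_0)$ and $N(S/J,1/J)$ tends to zero in probability, where $S=n^{-1/2}\sum_i\varepsilon_iW_i$.*

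PROOF. We apply the previous notation to $Y^0=Y-\beta_0Z$, which follows (1.1). Put $t=\sqrt n(\beta-\beta_0)$ and

$$S_a=n^{-1/2}\langle Z,Y^0-h\rangle,\qquad J_a=n^{-1}\min_g\{|Z-g|^2+\|g\|_a^2\}.$$

The minimum in (2.2) is the quadratic form of $(\mathbf{Id}+\mathbf K_{I_0,a})^{-1}$, and this matrix maps $Y^0$ to $Y^0-h$. So, with $\phi$ the standard normal density, the posterior of $(t,a)$ is proportional to

$$e^{-\Gamma(I_0,a)/2}\,e^{tS_a-t^2J_a/2}\,\phi(\beta_0+t/\sqrt n)\,dt\,G_d(da).$$

Since $J_a\le C$, the integral of the last two factors over $|t|\le1$ is at least $c$. The argument for part 2 of Corollary 2.1 then shows that $\{a>n^{\tau/d}\}$ has posterior mass $o_P(1)$.

Given the $X_i$, the projection of $\varepsilon$ on $V^*+\mathbb R\theta+\mathbb Rf$ has expected squared length at most $n^{\tau+o(1)}$. This gives $J_a\ge J-o_P(1)$ uniformly over $a_n\le a\le n^{\tau/d}$. The choice $g=\theta_a$ gives the reverse inequality. Moreover,

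$$\sqrt n(S_a-S)=\langle\theta,Y^0-h\rangle+\langle\varepsilon,f-h\rangle.$$

Proposition 4.1, the projection bound and (4.1) show that, with probability tending to one,

$$|S_a-S|\le2L^{-1}(1+\Delta_a^{1/2})$$

on the same range. The part of this range where $\Delta_a>L$ therefore has posterior mass at most

$$C\int_{\Delta_a>L}\exp\{-\Delta_a/2+S_a^2/(2J_a)\}\,G_d(da)\le Ce^{-L/4+CS^2}=o_P(1).$$

On the rest, $S_a-S\to0$ uniformly. Given $a$, the variable $t$ is normal with precision $J_a+1/n$ and mean $(S_a-\beta_0/\sqrt n)/(J_a+1/n)$. The theorem follows. □

4.3. *Case 3: the exponent cannot be lowered.*

THEOREM 4.3. *Let $0<s<d/2$ and $D\ge d+1$, and use either prior. There are functions $f\in C^\infty$ and $\theta\in C^s$ on $[0,1]^d$, with $f$ satisfying Assumption 2.2 and $\|\theta\|_\infty\le1/2$, and a sequence of sample sizes along which the following limits hold in probability.*

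(a) *If $p=d+1$ and $X=(x,z)$ has density $1+\theta(x)\cos2\pi z$, then $\Pi_n(I=I_0)\to0$.*

(b) *If $X_{I_0}$ is uniform and $\Psi(g)=\int g\theta\,dx$, then for every $C'$,*

$$\Pi_n\big(\sqrt n(\Psi(g)-\Psi(f))>-C'\,\big|\,I=I_0\big)\to0.$$

The proof is in Appendix A.3. It uses a lacunary $f$, in the spirit of the counterexamples of Rivoirard and Rousseau (2012) and Castillo and Rousseau (2015).

**5. Conclusions.** The adaptive Gaussian process prior carries a product penalty. Whether this penalty controls the confounding caused by the bias depends on the smoothness of the design.

- Case 1: O1 holds for the standard prior and every Hölder function $f$.
- Case 2: O1 holds for every Hölder $f$ under the truncated prior. Under the standard prior, it holds whenever $f$ satisfies the approximation condition in Assumption 2.4.
- Case 3: O1 can fail under both priors, even for infinitely differentiable $f$.

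For $\alpha>d/2$, and under the conditions of Case 2, O2 holds for functionals of smoothness $\gamma>d/2$, however large $\alpha$ is. It can fail for every $\gamma<d/2$.

We have not decided O2 at $\gamma=d/2$. For the standard prior, we have not decided O2, or O1 in Case 2, when Assumption 2.4 fails. Our design lies in a cube, the error variance is known and the model size is bounded. In particular, the Gaussian design of Jiang and Tokdar (2021) is not a special case of our setting.

## APPENDIX

**A.1. The sieves and the size of the penalty.** We use two concentration inequalities.

The first is the matrix Bernstein inequality [Tropp (2012)]. Let $\Phi_i$ be i.i.d. vectors in $\mathbb R^N$ with squared length at most $R$, where $R\ge1$, and with $E\Phi_1\Phi_1'\preceq\mathbf{Id}$. Then, for $0<\zeta\le1$,

$$P\Big(\Big\|n^{-1}\sum_i\Phi_i\Phi_i'-E\Phi_1\Phi_1'\Big\|_{\rm op}>\zeta\Big)\le2Ne^{-cn\zeta^2/R}.\tag{A.1}$$

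The second is due to Pinelis (1994). If independent centered Euclidean vectors have lengths at most $b_i$, then their sum has length at most $(2t\sum b_i^2)^{1/2}$ with probability at least $1-2e^{-t}$.

PROOF OF LEMMA 2.1. The bound on $|Y|$ follows from the law of large numbers. There are $O(Lp^D)$ pairs $(I,\omega)$, and each has $\omega^k\le n^{\tau+o(1)}$.

The bounds (2.3) also hold on $V^\circ_{I,\omega}$. Indeed, each $y$ in this space equals $u-E(u|X_{I_0})$ for some $u\in V_{I,\omega}$ with $\int u\,dz=0$. For this $u$ we have $\|u\|\le B\|y\|$ and $\|y\|_\infty\le2\|u\|_\infty$.

(a) Apply (A.1) to orthonormal bases of $V_{I,\omega}$ and of the orthogonal sum $V_{I_0,\omega}\oplus V^\circ_{I,\omega}$, with $R=C\omega^kL^k$. By a union bound, all the empirical Gram matrices are within

$$\omega^{k/2}n^{-1/2+o(1)}\tag{A.2}$$

of the identity. This proves the first assertion.

For the second, let $q$ be the residual of $f$ after projection on $V_{I,\omega}$, and adjoin $q/\max(\|q\|,n^{-\eta})$ to the basis. Now $R\le n^{1-2\eta+o(1)}$, so (A.1) applies uniformly with $\zeta=1/2$. The coefficient vector of $f-v$ has squared length at most $\|f-v\|^2+n^{-2\eta}$, and the assertion follows.

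(b) Given the design, the projection of $W$ on a space of dimension $N$ has length at most $\sqrt N+\sqrt{2t}$, except with probability $e^{-t}$. Take $t=t_I+\sqrt L$. Since $\sum_Ie^{-t_I}\le C$, the total exceptional probability is $O(Le^{-\sqrt L})$.

(c) Write $f-g=q+g'$, where $g'\in V_{I_0,\omega}$ and $q$ is the residual of $f$ after projection on that space. Both have norm at most $\|f-g\|$. The term $\langle g',y\rangle$ is bounded by means of (A.2).

Given the relevant covariates, the values of an orthonormal basis of $V^\circ_{I,\omega}$ at the sample points are independent centered vectors. Pinelis' inequality and a union bound give

$$|\langle q,y\rangle|\le n^{o(1)}\omega^{k/2}|q|\,\|y\|.$$

By Markov's inequality, $|q|\le L\sqrt n\|q\|$ for all $O(L)$ values of $\omega$, with probability tending to one. Part (a) completes the proof. □

PROOF OF LEMMA 2.2. Put $\omega=\omega(a)$. The nonzero eigenvalues of $\mathbf K_{I,a}$ are those of the quadratic form $|g|^2$ on $\mathbb H_{I,a}$, and they are at most $n$. By (i) and (ii), all but $C\omega^k$ of them are at most $4n^{-7}$. This proves the upper bound.

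For the lower bound, we construct a space of functions of one variable, of dimension $N\ge c\omega/\log L$, on which

$$\|g\|_a^2\le(1+a)n^{\eta/D}\int_0^1g^2.\tag{A.3}$$

Let $\zeta>0$ be a small constant. If $a\ge\zeta\sqrt L$, take the real functions of the form

$$g(x)=e^{-x^2}\sum_{|j|\le\zeta a\sqrt L}c_je^{2\pi ijx}.$$

By the Cauchy–Schwarz inequality, $|\hat g(\lambda)|^2\le C\sum_j|c_j|^2e^{-(\lambda-2\pi j)^2/4}$. Hence (2.1) gives $\|g\|_a^2\le Cae^{C\zeta^2L}\sum_j|c_j|^2$. Since $\int_0^1g^2\ge e^{-2}\sum_j|c_j|^2$, (A.3) holds for small $\zeta$.

If $L^{-2D-2}\le a<\zeta\sqrt L$, then $\omega\le CL$. Take $N=\lfloor\zeta L/\log L\rfloor$ and

$$g(x)=e^{-a^2x^2}\sum_{j<N}c_jx^j.$$

The power series of the kernel gives $\|g\|_a^2=\sum_jc_j^2\,j!/(2a^2)^j$. The coefficients of the Legendre polynomials grow at most exponentially, so $\sum_jc_j^2\le C^Ne^{2a^2}\int_0^1g^2$. Thus $\|g\|_a^2\le e^{C\zeta L}\int_0^1g^2$, and (A.3) holds again.

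On the $k$-fold tensor power of this space, $\|g\|^2\ge cn^{-\tau-\eta}\|g\|_a^2$. By Lemma 2.1(a), $|g|^2\ge n^\eta\|g\|_a^2$ there. So $N^k$ eigenvalues are at least $n^\eta$, and

$$\operatorname{pen}(I,a)\ge c\,\omega^kL/(\log L)^k\ge\omega^k\sqrt L.\qquad\square$$

**A.2. The oracle inequality.**

PROOF OF THEOREM 2.1. The function $g$ may be very large outside the cube, so we cut it off in a thin layer around the boundary.

A polynomial $P$ of degree less than $r$ satisfies $\sup_{[0,1]}P^2\le r^2\int_0^1P^2$. By the extremal property of the Chebyshev polynomials, its supremum on $[-r^{-2},1+r^{-2}]$ is at most a constant times its supremum on $[0,1]$. Therefore

$$\int_{-r^{-2}}^{1+r^{-2}}P^2\le C\int_0^1P^2.$$

We apply this in each coordinate to the polynomials in (i). With $\delta=1/(mr^2)$, we obtain

$$\int_{[-\delta,1+\delta]^k}g^2\le CL^2.\tag{A.4}$$

Let $\varphi$ be the probability density proportional to $\{\sin(8x/\delta)/x\}^{2r}$. Its mass outside $[-\delta/2,\delta/2]$ is at most $C\sqrt r\,16^{-r}\le n^{-13}$. Its spectrum lies in $[-16r/\delta,16r/\delta]$, and $16r/\delta\le C\omega L^2$.

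Let $\chi$ be the convolution of $\varphi^{\otimes k}$ with the indicator of $[-\delta/2,1+\delta/2]^k$. Then $0\le\chi\le1$, and $1-\chi\le n^{-12}$ on the unit cube. The integral of $\chi$ outside $[-\delta,1+\delta]^k$ is at most $n^{-12}$. By (A.4),

$$\int_{\mathbb R^k}(\chi g)^2\le CL^2,\qquad |Y-\chi g|^2\le|Y-g|^2+1.$$

The spectrum of $\chi g$ lies in $[-C\omega L^2,C\omega L^2]^k$. For $b\in[\omega L^2,2\omega L^2]$, formula (2.1) therefore gives $\|\chi g\|_b^2\le Cb^kL^2$. By Lemma 2.2, $\operatorname{pen}(I,b)\le C\omega^kL^{5k/2+1}$. Hence

$$\Gamma(I,b)\le|Y-g|^2+\ell\omega^k/2$$

on this interval. The interval has prior mass at least $\exp(-C\omega^kL^{2k})$, and the result follows. □

PROOF OF COROLLARY 2.1. 1. Apply Theorem 2.1 to $g=f_\omega$, with $\omega$ of order $n^{1/(2\alpha+d)}$. Then $|f-g|^2\le Cn^{d/(2\alpha+d)}$, and $\langle W,f-g\rangle$ is conditionally centered normal with variance $|f-g|^2$. This proves the first bound. The second follows from Lemma 2.1(b) and the identity

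$$|Y-h|^2-|W|^2=|f-h|^2+2\langle W,f-h\rangle.$$

2. We use the remaining mass argument of Ghosal, Ghosh and van der Vaart (2000). The variable $\exp\{(|W|^2-\Gamma(I,a))/2\}$ is a likelihood ratio and has mean one. Its prior integral over $\{a^k>n^\tau\}$ thus has expectation at most $e^{-cn^\tau}$. Its prior integral over the other noncompetitive pairs is at most $e^{-n^\tau/2}$. By part 1, its prior integral over $\{I=I_0\}$ is at least $\exp\{-n^{d/(2\alpha+d)+o(1)}\}$. Since $\tau>d/(2\alpha+d)$, the claim follows.

3. The bound on $\|f-h\|$ follows from part 1 and Lemma 2.1(a). If some $j\in I_0$ were missing from $I$, we would have

$$\|f-h\|^2\ge B^{-1}\int\Big(f-\int f\,dx_j\Big)^2\,dx.$$

The right side is a positive constant, which is a contradiction.

4. For the truncated prior the claim is immediate. Otherwise, suppose that $a<L^{C'}$. As in (i), $h$ is within a negligible error of a single polynomial of degree $N=\lceil12D\omega(a)\rceil$ on the whole cube, and $L\le N\le CL^{C'+1}$. Integrating out the irrelevant coordinates gives a polynomial within $Cn^{-\eta}$ of $f$. This contradicts Assumption 2.4 with $\zeta<1/(C'+1)$. □

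**A.3. The counterexample.**

PROOF OF THEOREM 4.3. 1. *Construction.* Fix $s<s_1<s_2<d/2$ and an integer $K$ with $K(1-2s_2/d)>s_2$. Let $\psi$ be a real trigonometric polynomial of period one such that $\int_0^1\psi^2=1$ and $\int_0^1t^i\psi(t)\,dt=0$ for $0\le i<K$.

For $j>d$, let $N_j$ be a power of two, and put

$$n_j=N_j^j,\qquad b_j=N_j^{s_2}n_j^{-1/2},\qquad \psi_j(x)=\psi(N_jx_1).$$

Define

$$f(x)=\sum_{i=1}^d\cos2\pi x_i+\sum_jb_j\psi_j(x),\qquad \theta=\sum_jN_j^{-s_1}\psi_j.$$

Choose the $N_j$ successively, so large that $\|\theta\|_\infty\le1/2$ and

$$2\pi N_{j-1}\deg\psi\le\log n_j,\qquad (1+a_{n_j})\log n_j\le N_j^{1/j},\qquad b_j\le2^{-j}n_{j-1}^{-5}.$$

The $\psi_j$ then have disjoint spectra and are orthonormal. Moreover, $\theta\in C^s$, and $f$ is a $C^\infty$ function that depends on all its arguments.

We work along $n=n_j$ and write $N=N_j$, $b=b_j$ and $q=b\psi_j$. Let $F$ be the part of $f$ that precedes $q$ in the series, so that $f=F+q$ up to a negligible error. We have $F\in\mathcal B_d(\omega_F)$ for some $\omega_F\in\Omega$ with $a_n\le\omega_F=N^{o(1)}$. Also, $L=N^{o(1)}$ and $N=n^{o(1)}$. The bounds below hold with probability tending to one.

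2. *The true model does not fit $q$.* By Theorem 2.1,

$$M(I_0)\le|W+q|^2+N^{o(1)}\le|W|^2+CN^{2s_2}.\tag{A.5}$$

The remaining mass argument shows that, given $I=I_0$, the set $\mathcal A=\{a:a^d\le LN^{2s_2}\}$ has posterior mass $1-o_P(1)$. For all $a\in\mathcal A$, the function $h-F$ lies, up to a negligible error, in a single space $\bar V=V_{I_0,\bar\omega}$ with $\bar\omega=N^{2s_2/d+o(1)}$.

Let $v\in\bar V$ and $m=\bar\omega/L$. The $L_2$ Markov inequality for polynomials, applied on each cell, gives $\|\partial_1^Kv\|\le(Cmr^2)^K\|v\|$. The dyadic intervals of length $1/N$ refine the cells, and $\psi_j$ has $K$ vanishing moments on each of them. By the choice of $K$,

$$\Big|\int\psi_jv\Big|\le C(mr^2/N)^K\|v\|=o(N^{-s_2})\|v\|.$$

Expansion in an orthonormal basis also gives

$$E\sup_{v\in\bar V,\ \|v\|\le1}\Big(\langle q,v\rangle-n\int qv\Big)^2\le Cnb^2\dim\bar V=o(n).$$

Consequently, $|\langle q,v\rangle|\le|v|$ on $\bar V$. Lemma 2.1(b) and Lemma 2.2 now show that, for $a\in\mathcal A$,

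$$\begin{aligned}\Gamma(I_0,a)&\ge|W+q|^2+\tfrac12|h-F|^2-C\max(\omega(a),\omega_F)^d+\operatorname{pen}(I_0,a)\\&\ge|W+q|^2+\tfrac12|h-F|^2-N^{o(1)}.\end{aligned}\tag{A.6}$$

Here we used that $\omega(a)=L$ when $a<L^{-2D-2}$. Since $\mathcal A$ carries almost all of the conditional posterior mass,

$$M(I_0)\ge|W+q|^2-N^{o(1)}.\tag{A.7}$$

3. *Proof of* (a). Put $y=\cos2\pi z$ and $t=bN^{-s_1}$. Then $Ey^2=1/2$, $E(qy)=t/2$ and $nt^2=N^{2(s_2-s_1)}\to\infty$. The centered sums $\langle W,y\rangle$ and $\langle q,y\rangle-nt/2$ are $O_P(\sqrt n)$. Hence

$$|W+q-ty|^2=|W+q|^2-(\tfrac12+o_P(1))N^{2(s_2-s_1)}.$$

Apply Theorem 2.1 to $F+ty$ in the full model $I=\{1,\dots,d+1\}$. Together with (A.7), this gives

$$M(I)\le M(I_0)-\tfrac13N^{2(s_2-s_1)},$$

which proves (a).

4. *Proof of* (b). Given $I=I_0$, the posterior concentrates on those $a\in\mathcal A$ for which $\Gamma(I_0,a)\le M(I_0)+L$. For such $a$, (A.5), (A.6) and Lemma 2.1(a) give $\sqrt n\|h-F\|\le N^{o(1)}$. Since $\Psi(q)=bN^{-s_1}$,

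$$\sqrt n(\Psi(h)-\Psi(f))\le-N^{s_2-s_1}+N^{o(1)}\to-\infty.$$

The derivation of (4.2) used only Lemma 2.1(a), so the conditional posterior variance of $\sqrt n\,\Psi(g)$ stays bounded. This proves (b). □
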